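\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}[1]{^{(#1)}}

\title{A greedy proof of the blowup theorem for triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gir\~ao, Hunter, and Wigderson determined the optimal dependence on the density
in Nikiforov's blowup theorem for every triangle-free graph $H$. They showed
that if $H$ has $h$ vertices, then $\gamma n^h$ copies of $H$ in an $n$-vertex
graph force a blowup of $H$ with parts of size
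$\Omega_H(\log n/\log(1/\gamma))$.

We give a short, self-contained proof of their theorem. It chooses the vertices
of the blowup greedily while tracking a single quantity, and its key estimate is
the inequality $(p-\lambda)^2\ge0$. It also improves the implied constant from
$h^{-O(h)}$ to $1/(6h)$.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

For a graph $H$ and a positive integer $k$, the \emph{blowup} $H[k]$ has a part
$W_i$ of $k$ vertices for each $i\in V(H)$, and its edges are all the pairs
between $W_i$ and $W_j$ with $ij\in E(H)$. Conditions that force a large blowup
have been studied since the theorems of Erd\H os--Stone \cite{ES} and
K\H ov\'ari--S\'os--Tur\'an \cite{KST}. Nikiforov showed that a positive density
of copies of $H$ is such a condition.

\begin{theorem}[Nikiforov \cite{N1,N2}]\label{thm:nikiforov}
For every $h$-vertex graph $H$ and every $\gamma>0$ there is $c_H(\gamma)>0$
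such that, for large $n$, any $n$-vertex graph with at least $\gamma n^h$ copies
of $H$ contains $H[k]$ for some $k\ge c_H(\gamma)\log n$.
\end{theorem}

When $H$ has an edge, random graphs show that the order $\log n$ cannot be
improved and that $c_H(\gamma)=O_H(1/\log(1/\gamma))$. The known lower bounds
for general $H$ are powers of $\gamma$. Nikiforov's bound was improved by R\"odl
and Schacht \cite{RS}, by Fox, Luo, and Wigderson \cite{FLW}, and recently by
Fox, Wigderson, and Zhou \cite{FWZ}, who reached $\gamma^{1/2+o(1)}$. In another
direction, Mubayi \cite{M} has extended Theorem~\ref{thm:nikiforov} to
hypergraphs.

For triangle-free $H$, Gir\~ao, Hunter, and Wigderson \cite[Theorem~1.2]{GHW}
proved that the random bound has the correct order. The purpose of this note is
to give a simpler proof of their theorem, which we state with the constant that
our argument provides.

\begin{theorem}\label{thm:main}
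Let $H$ be a triangle-free graph on $h$ vertices, let $0<\gamma\le\frac12$, and
let $n\ge1$. Every $n$-vertex graph with at least $\gamma n^h$ copies of $H$
contains $H[k]$ for some
\[
  k\ge\frac1{6h}\cdot\frac{\log n}{\log(1/\gamma)}.
\]
\end{theorem}

The argument in \cite{GHW} gives $h^{-O(h)}$ in place of $1/(6h)$. As there, $n$
is not required to be large in terms of $\gamma$. We obtain
Theorem~\ref{thm:main} from the following explicit form.

\begin{theorem}\label{thm:explicit}
Let $H$ be a triangle-free graph on $h$ vertices, let $0<\gamma\le1$, and let
$k$ be a positive integer. If $n\ge h(2/\gamma)^{hk}$, then every $n$-vertex
graph with at least $\gamma n^h$ copies of $H$ contains $H[k]$.
\end{theorem}

\subsection{Discussion and a corollary}

To our knowledge, the only earlier proof of the triangle-free theorem is the one
in \cite{GHW}. It passes to a random partition and then inducts on $h$. Each
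inductive step equalizes the parts by subsampling and finds an entire part of
the blowup by dependent random choice \cite{FS}. This requires simultaneous
control of three random variables, which measure the size of a common
neighborhood, its low-degree elements, and repetitions in the sample. Our proof
needs no partition, subsampling, or induction on $H$. It repeats one step $hk$
times, and that step computes one expectation.

The ingredients have clear precedents. The use of triangle-freeness is taken
from \cite{GHW}: once a copy of $H$ is fixed outside the neighborhood of a
vertex, its completions form a product set. The quantity we track is modeled on
the excess $e(X,Y)-p|X||Y|$ used by Gupta, Ndiaye, Norin, and Wei \cite{GNNW} in
their simplification of the Ramsey bound of Campos, Griffiths, Morris, and
Sahasrabudhe \cite{CGMS}. Inequality \eqref{eq:key} below is their convexity
inequality for the excess, applied to the auxiliary bipartite graph of
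\cite{GHW}. Building a blowup one vertex at a time is the approach of Fox,
Wigderson, and Zhou \cite{FWZ}, who analyze it with a nonlinear energy function.
Our contribution is to combine these ideas and to show that, for triangle-free
$H$, the excess is the only quantity that has to be controlled.

The better constant has a consequence for the generalized Tur\'an number
$\ex(n,H,F)$, the largest number of copies of $H$ in an $F$-free graph on $n$
vertices.

\begin{corollary}\label{cor:turan}
If $H$ is a triangle-free graph on $h$ vertices, then
$\ex(n,H,H[k])<3n^{h-1/(hk)}$ for all $n,k\ge1$.
\end{corollary}

To see this, put $\gamma=2(h/n)^{1/(hk)}$, which is less than $3n^{-1/(hk)}$
because $h^{1/h}<3/2$. An $H[k]$-free graph has fewer than $\gamma n^h$ copies
of $H$, trivially if $\gamma>1$ and by Theorem~\ref{thm:explicit} otherwise. For
comparison, Erd\H os's hypergraph theorem \cite{E} gives the exponent
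$h-1/k^{h-1}$, and \cite[Corollary~1.4]{GHW} improves on this for large $k$.
Corollary~\ref{cor:turan} improves on it for every $k\ge2$ when $h\ge5$, which
covers all non-bipartite triangle-free graphs.

\subsection{Organization}

Section~\ref{sec:outline} describes the idea, and Section~\ref{sec:proof}
contains the complete proof, which uses no outside results.
Section~\ref{sec:conclusion} treats the partite setting and densities close
to~$1$. Logarithms are binary, and $[h]=\{1,\dots,h\}$.

\section{Proof outline}\label{sec:outline}

Let $G$ be the host graph. For each vertex $i$ of $H$ we keep a set
$A_i\subseteq V(G)$ of candidates for the $i$th part of the blowup. A step moves
one vertex $w$ from $A_i$ into that part and, for each neighbor $j$ of $i$,
shrinks $A_j$ to a subset of the neighborhood of $w$. If we can take $k$ steps
for each $i$, we have found $H[k]$.

To keep going, we need the product $A=A_1\times\dots\times A_h$ to stay large
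and to stay dense in copies of $H$. Both needs are captured by the
\emph{excess} of $A$, the number of copies of $H$ in $A$ minus $\lambda|A|$,
where $\lambda=\gamma/2$. A product with large excess is large and has density
above $\lambda$.

We choose $w$ by assigning random candidates to all vertices of $H$ outside the
neighborhood of $i$, including $i$ itself. Among the assignments to the
neighborhood of $i$, we keep those that complete this random choice to a copy of
$H$. An assignment that adds to the excess is kept with probability more than
$\lambda$, and one that subtracts from it is kept with probability less than
$\lambda$. So on average at least a $\lambda$-fraction of the excess survives.
Because $H$ is triangle-free, what we keep is again a product.

The excess starts at $\lambda n^h$ or more, and removing $w$ from the candidate
sets costs at most $hn^{h-1}$. The process therefore lasts for about
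$\log n/\log(1/\lambda)$ steps.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a triangle-free graph $H$ on $[h]$, a graph $G$, and a number
$0<\lambda<1$. A tuple $(x_1,\dots,x_h)\in V(G)^h$, possibly with repeated
entries, is a \emph{homomorphism} if $x_ix_j\in E(G)$ for all $ij\in E(H)$.
There are at least as many homomorphisms as copies of $H$ in $G$.

\begin{definition}
The \emph{excess} of a set $A\subseteq V(G)^h$ is
\[
  f(A)=|\{x\in A: x\text{ is a homomorphism}\}|-\lambda|A|.
\]
We call $A$ a \emph{box} if $A=A_1\times\dots\times A_h$ for some sets
$A_j\subseteq V(G)$, its \emph{factors}. The factors need not be disjoint.
\end{definition}

The following lemma carries out one step of the process.

\begin{lemma}\label{lem:step}
Let $A$ be a box with $f(A)>0$, and let $i\in[h]$. There are a vertex $w\in A_i$
and a box $A'$, with $A'_j\subseteq A_j$ for all $j$, such that
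\[
  f(A')\ge\lambda f(A)
  \qquad\text{and}\qquad
  A'_j\subseteq N_G(w)\ \text{ for all }j\in N_H(i).
\]
\end{lemma}

We first deduce the two theorems and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $\lambda=\gamma/2$, so that $\lambda^{hk}n\ge h$. Let $i_1,\dots,i_{hk}$ be
a list in which each vertex of $H$ appears $k$ times. Starting from
$A\up0=V(G)^h$, we construct vertices $w_1,\dots,w_{hk}$ and boxes
$A\up1,\dots,A\up{hk}$, with $A\up t_j\subseteq A\up{t-1}_j$ for all $j$, such
that
\begin{enumerate}[(a)]
\item $w_t\in A\up{t-1}_{i_t}$, and $w_t$ lies in no factor of $A\up t$;
\item $A\up t_j\subseteq N_G(w_t)$ for all $j\in N_H(i_t)$;
\item $f(A\up t)>\lambda^{t+1}n^h-hn^{h-1}$.
\end{enumerate}
Note that (c) holds for $t=0$, since
$f(A\up0)\ge(\gamma-\lambda)n^h=\lambda n^h$.

Let $1\le t\le hk$, and suppose that $A\up{t-1}$ has been constructed. By (c),
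we have $f(A\up{t-1})>n^{h-1}(\lambda^tn-h)\ge0$. Apply Lemma~\ref{lem:step} to
$A\up{t-1}$ and $i_t$ to obtain a vertex $w_t$ and a box $A'$, and form $A\up t$
by deleting $w_t$ from every factor of $A'$. Then (a) and (b) hold. The deletion
removes at most $hn^{h-1}$ tuples, each of which contributes at most $1-\lambda$
to the excess. Hence
\[
  f(A\up t)\ge\lambda f(A\up{t-1})-(1-\lambda)hn^{h-1}
  >\lambda^{t+1}n^h-hn^{h-1},
\]
which is (c).

For $s<t$ we have $w_t\in A\up{t-1}_{i_t}\subseteq A\up s_{i_t}$. Thus
$w_t\ne w_s$ by (a), and $w_sw_t\in E(G)$ whenever $i_si_t\in E(H)$ by (b). The
sets $W_i=\{w_t:i_t=i\}$ are therefore the parts of a copy of $H[k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa=\log n/(6h\log(1/\gamma))$. If $\kappa\le1$, any one copy of
$H=H[1]$ suffices. Otherwise $k=\lceil\kappa\rceil$ is at most $2\kappa$. Using
$1/\gamma\ge2$, we get
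\[
  n=\gamma^{-6h\kappa}\ge\gamma^{-3hk}\ge2^{hk}(2/\gamma)^{hk}
  \ge h(2/\gamma)^{hk},
\]
and Theorem~\ref{thm:explicit} gives a copy of $H[k]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $I=N_H(i)$, and identify $A$ with $X\times Y$, where
\[
  X=\prod_{j\in I}A_j
  \qquad\text{and}\qquad
  Y=\prod_{j\in[h]\setminus I}A_j.
\]
(If $I$ is empty, then $X$ consists of the empty tuple.) Both sets are non-empty
because $f(A)>0$. For $x\in X$, let $p(x)$ be the proportion of $y\in Y$ for
which $(x,y)$ is a homomorphism. Then
$f(S\times Y)=|Y|\sum_{x\in S}(p(x)-\lambda)$ for every $S\subseteq X$.

Choose $y\in Y$ uniformly at random, and let
$S=\{x\in X:(x,y)\text{ is a homomorphism}\}$. Each $x\in X$ lies in $S$ with
probability $p(x)$. Since $p(p-\lambda)-\lambda(p-\lambda)=(p-\lambda)^2\ge0$
for every real $p$, we have
\begin{equation}\label{eq:key}
  \E[f(S\times Y)]=|Y|\sum_{x\in X}p(x)\bigl(p(x)-\lambda\bigr)
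  \ge\lambda|Y|\sum_{x\in X}\bigl(p(x)-\lambda\bigr)=\lambda f(A).
\end{equation}
Fix $y$ with $f(S\times Y)\ge\lambda f(A)$, and set $A'=S\times Y$ and $w=y_i$.

It remains to identify the factors of $A'$. As $f(A')>0$, the set $S$ is
non-empty, so $y$ maps every edge of $H$ that avoids $I$ to an edge of $G$. As
$H$ is triangle-free, $I$ is independent, so every other edge of $H$ has exactly
one end in $I$. It follows that
\[
  S=\prod_{j\in I}A'_j,
  \qquad\text{where}\qquad
  A'_j=A_j\cap\bigcap_{\ell\in N_H(j)}N_G(y_\ell).
\]
So $A'$ is a box, with $A'_j=A_j$ for $j\notin I$. Finally, each $j\in I$ has
$i\in N_H(j)$, and therefore $A'_j\subseteq N_G(y_i)=N_G(w)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof works equally well from any starting box and with any threshold
$\lambda<\gamma$.

\begin{proposition}\label{prop:partite}
Let $H$ be a triangle-free graph on $[h]$, let $0<\lambda<\gamma\le1$, and let
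$k$ be a positive integer. Suppose that $V_1,\dots,V_h\subseteq V(G)$ each have
at least $n$ vertices, and that at least a $\gamma$-fraction of the tuples in
$V_1\times\dots\times V_h$ are homomorphisms. If
\[
  (\gamma-\lambda)\lambda^{hk-1}n\ge h,
\]
then $G$ contains a copy of $H[k]$ with parts $W_i\subseteq V_i$.
\end{proposition}

\begin{proof}
Run the proof of Theorem~\ref{thm:explicit} from
$A\up0=V_1\times\dots\times V_h$. Write $M=|A\up0|$, and replace (c) by
\[
  f(A\up t)>\lambda^t(\gamma-\lambda)M-hM/n.
\]
This holds for $t=0$, and for $t<hk$ it implies $f(A\up t)>0$, so that
Lemma~\ref{lem:step} applies. Any vertex occurs in at most $hM/n$ tuples of
$A\up0$. Hence $f(A\up t)\ge\lambda f(A\up{t-1})-(1-\lambda)hM/n$, and the
inequality is preserved at each step. Properties (a) and (b) give the blowup as
before.
\end{proof}

Taking $\lambda=\gamma/2$ and repeating the calculation in the proof of
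Theorem~\ref{thm:main} recovers the partite statement \cite[Theorem~3.3]{GHW},
again with constant $1/(6h)$. This is the form used in \cite{GHW} to bound
multicolor Ramsey numbers of blowups. For $\gamma<1$ we may instead take
$\lambda=\gamma^2$, which gives a copy of $H[k]$ for every positive integer
\[
  k\le\frac{\log((1-\gamma)n/h)}{2h\log(1/\gamma)}.
\]
When $(1-\gamma)n\ge h^2$, this has the order of magnitude stated in
\cite[Proposition~5.1]{GHW}, where densities close to $1$ are handled by a
separate argument.

Whether Theorem~\ref{thm:main} holds for graphs with triangles, with some
constant depending on $H$, is to our knowledge still open. Inequality
\eqref{eq:key} is valid for every $H$. For $H=K_3$, however, the set $S$
consists of the edges between two neighborhoods of $w$. It need not be a
product, so the step cannot be repeated.

\end{document}
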